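# Effective rigid analytic trivializations for abelian t-modules, and a finite test for uniformizability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khaochim and Papanikolas construct the rigid analytic trivialization and the periods of a Drinfeld module from finitely many torsion points. We do this for every uniformizable abelian $t$-module, using torsion of an explicit level that is linear in the height. We show that linear growth is optimal. The bound gives a finite test for uniformizability. A second bound gives the rank and a basis of the period lattice of every abelian $t$-module, uniformizable or not.

## 1. Introduction

Let $q$ be a power of the prime $p$. Let $\mathbb K$ be the completed algebraic closure of $k_\infty=\mathbb F_q((1/\theta))$, and let $\mathbb T\subset\mathbb K[[t]]$ be the Tate algebra. The twist $g^{(k)}$ raises the coefficients of a series $g$ to the power $q^k$.

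Let $E$ be an abelian $t$-module of rank $r$. Write $E_t$ for the action of $t$, $\partial$ for its derivative, and $\Lambda=\ker\exp_E$ for the period lattice. Fix a $\mathbb K[t]$-basis $\mathbf m=(m_1,\dots,m_r)^{\rm tr}$ of the $t$-motive of $E$, and write $\tau\mathbf m=\Theta\mathbf m$. A *rigid analytic trivialization* is a matrix $\Upsilon\in\mathrm{GL}_r(\mathbb T)$ with $\Upsilon^{(1)}=\Theta\Upsilon$. By Anderson [An, Thm. 4], one exists if and only if $E$ is uniformizable, if and only if $\operatorname{rank}\Lambda=r$.

### Previous results

For a Drinfeld module, Khaochim and Papanikolas [KP] use Newton polygons to select $t^N$-torsion points, with $N$ explicit. From these they build a polynomial matrix $B$ with $\|B^{-1}\Theta^{-1}B^{(1)}-I\|<1$. They prove that
$$B\prod_{k\ge0}\bigl(B^{-1}\Theta^{-1}B^{(1)}\bigr)^{(k)}$$
is the trivialization attached to a basis of $\Lambda$. They deduce that the periods and the $t^N$-torsion generate the same local field, which recovers results of Maurischat [M1] and, in part, Gekeler [Ge]. They leave open the extension to uniformizable abelian $t$-modules, noting that their proof depends on the explicit shape of $\Theta$.

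In higher dimension, the general constructions of $\Upsilon$ take the periods as input [M2, NP, GG]. Uniformizability can also fail. Böckle and Hartl [BH] prove that it is a Berkovich open condition, and they present Pink's determination of the uniformizable locus in one family. The rank of $\Lambda$ has been computed for particular families in [GL, EGL].

If $E$ is uniformizable, a long enough truncation of the unknown $\Upsilon$ is a suitable $B$. The problem is to bound the length in advance. I know of no earlier general bound, and of no earlier general finite test for uniformizability.

### New results

Let $L/k_\infty$ be a finite extension over which $E$ and $\mathbf m$ are defined. Let $O$ be its valuation ring, $\pi$ a uniformizer, and $\mathbb F_{q^f}$ its residue field. Normalize the valuation of $\mathbb K$ by $v(\pi)=1$. For $g=\sum g_nt^n$ and $s\ge0$ put
$$[g]_s=\sup_n\,\bigl(ns-v(g_n)\bigr),\qquad [g]=[g]_0 .$$
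Thus $[g]$ is a logarithm of the Gauss norm. For vectors and matrices take the maximum over the entries.

We have $\Theta\in\mathrm{Mat}_r(L[t])\cap\mathrm{GL}_r(\mathbb T)$. Set
$$\delta=\deg_t\Theta,\qquad h=[\Theta]+[\Theta^{-1}]\ge0,\qquad \mu=\frac{[\Theta^{-1}]}{q-1},$$
$$N_0=4r^6q^{r+1}\,\delta\,(h+1),\qquad N_1=(2q)^{r^2}fN_0 .$$

For $\xi\in E[t^n]$ define
$$b_{\xi,n}=\sum_{i=0}^{n-1}\mathbf m\bigl(E_t^{\,n-1-i}\xi\bigr)\,t^i\in\mathbb K[t]^r .$$
Call $\xi$ **$n$-small** if $[\Theta^{-1}b_{\xi,n}^{(1)}-b_{\xi,n}]<-\mu$. Put
$$V_n=\{E_t^{\,n-1}\xi:\ \xi\in E[t^n]\text{ is $n$-small}\}\subseteq E[t].$$

**Theorem A.** The sets $V_1\subseteq V_2\subseteq\cdots$ are $\mathbb F_q$-subspaces of $E[t]$, and:

1. $E$ is uniformizable if and only if $V_{N_0}=E[t]$.
2. For every $E$, we have $V_n=V_{N_1}$ for all $n\ge N_1$, and $\operatorname{rank}\Lambda=\dim V_{N_1}$.

Determining $V_n$ requires only the valuations of finitely many explicit polynomial expressions in torsion points. So uniformizability is decidable, and $\operatorname{rank}\Lambda$ is computable, for $(E,\mathbf m)$ given over a finite extension of $\mathbb F_q(\theta)$ with a chosen place above $\infty$.

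Now choose a basis of $V_1$, extend it to a basis of $V_2$, and continue up to $V_{N_1}$. Call the result $e_1,\dots,e_w$. If $e_j$ was added at step $n_j$, choose an $n_j$-small point $\xi_j$ with $E_t^{\,n_j-1}\xi_j=e_j$. Let $B$ be the $r\times w$ matrix with columns $b_{\xi_j,n_j}$.

For $\lambda\in\Lambda$, its vector of Anderson generating functions is
$$x_\lambda=\sum_{i\ge0}\mathbf m\bigl(\exp_E(\partial^{-i-1}\lambda)\bigr)t^i .$$
Let $Q$ be the matrix over $L[t]$ for which $Q\mathbf m$ is the column of coordinate functions of $E$.

**Theorem B.**

1. The matrices $\Pi_k=\Theta^{-1}(\Theta^{-1})^{(1)}\cdots(\Theta^{-1})^{(k-1)}B^{(k)}$ converge over $\mathbb T$ to $\Pi=(x_{\lambda_1},\dots,x_{\lambda_w})$, where $\lambda_1,\dots,\lambda_w$ is a basis of $\Lambda$. Moreover
$$(\lambda_1,\dots,\lambda_w)=-\lim_{k\to\infty}\operatorname{Res}_{t=\theta}Q\Pi_k,\qquad L(\Lambda)=L(\xi_1,\dots,\xi_w).$$
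2. Suppose $E$ is uniformizable. Then all $n_j\le N_0$, $B\in\mathrm{GL}_r(\mathbb T)$, and $F=B^{-1}\Theta^{-1}B^{(1)}$ satisfies $[F-I]<0$. The matrix
$$\Pi=B\,F\,F^{(1)}F^{(2)}\cdots$$
is a rigid analytic trivialization, and $[\Pi^{-1}\Pi_k-I]=q^k[F-I]$. Finally, $L(\Lambda)=L(E[t^{N_0}])$, so $[L(\Lambda):L]<q^{r^2N_0}$.

**Theorem C.** Let $L$ be arbitrary, and let $r\ge2$, $j\ge1$, $n\ge2$. There is a uniformizable abelian $t$-module of rank $r$ over $L$, with $\delta=2j+1$ and $h=(q-1)n$, such that:

1. every $B\in\mathrm{Mat}_r(\mathbb K[t])\cap\mathrm{GL}_r(\mathbb T)$ with $[B^{-1}\Theta^{-1}B^{(1)}-I]<0$ has $\deg B\ge \dfrac{\delta h}{6r(q-1)}$;
2. $[L(\Lambda):L]\ge q^{n/2}$.

So the order $\delta h$ of $N_0$ is optimal, up to a factor depending only on $r$ and $q$. The degree of the period field can indeed be exponential in $h$. I have not optimized the constants, and for Drinfeld modules the level in [KP] is smaller than $N_0$.

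The proof uses the Galois action in place of Newton polygons. After a bounded extension of $L$, Galois acts unipotently on the solutions. The solutions may generate wildly ramified fields of large degree, but the exterior products along a stable flag are rational over $L$. We control these products on an annulus (Lemma 3) and then recover the solutions from them (Proposition 4).

## 2. The equation $y=\Phi y^{(1)}$

We begin with three elementary facts.

**(AS)** For $g\in\mathbb K$, the equation $c^q-c=g$ has a root with $v(c)\ge v(g)$. Hence for any series $g$ we can solve $c^{(1)}-c=g$ with each coefficient of $c$ no larger than the corresponding coefficient of $g$.

**(Cr)** Consider a homogeneous linear system over $\mathbb F_q[t]$ in $n$ unknowns, with coefficients of degree at most $\Delta$. By Cramer's rule, it has a maximal independent set of solutions of degree at most $(n-1)\Delta$.

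**(Ω)** Let $P\in L[t]\cap\mathbb T^\times$ with $P(0)=1$. Then $P\in1+\pi tO[t]$. The entire function $\Omega_P=\prod_{i\ge0}P^{(i)}$ satisfies $\Omega_P=P\,\Omega_P^{(1)}$. If $s\deg P\le 1/2$, then $[\Omega_P-1]_s<0$, so $[\Omega_P^{\pm1}]_s=0$.

Let $\Phi\in\mathrm{Mat}_R(O[t])$ have degree at most $\Delta$. Put $\psi(y)=\Phi y^{(1)}$, so that $[\psi y]\le q[y]$. Let $S(\Phi)$ be the $\mathbb F_q[t]$-module of fixed points of $\psi$ in $\mathbb T^R$. Let $\mathfrak m$ be the maximal ideal of the valuation ring of $\mathbb K$. The next lemma is largely standard; compare [An, BH].

**Lemma 1.**

(a) A nonzero $y\in S(\Phi)$ has $[y]\ge0$. So reduction modulo $\mathfrak m$ embeds $S(\Phi)$ in $(\mathbb K/\mathfrak m)^R[t]$.

(b) Let $b\in\mathbb K[t]^R$ have degree at most $n$, and suppose $\epsilon=[\psi b-b]<0$. Then $y=b+\sum_{i\ge0}\psi^i(\psi b-b)$ is the unique element of $S(\Phi)$ with $[y-b]<0$. For all $s\ge0$,
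$$[y]_s\le\max\Bigl([b]+ns,\ \sup_{i\ge0}\bigl(q^i\epsilon+(n+(i+1)\Delta)s\bigr)\Bigr).$$
Every $y\in S(\Phi)$ arises in this way from a truncation of itself. In particular $y$ is entire.

(c) Elements of $S(\Phi)$ that are independent over $\mathbb F_q[t]$ are independent over $\mathbb T$. The module $S(\Phi)$ is free of rank at most $R$. Any basis of a saturated submodule of $S(\Phi)$ extends to a basis of $\mathbb T^R$.

(d) The coefficients of the elements of $S(\Phi)$ generate a finite Galois extension of $L$, with group $G$ say. The fixed field $L'$ of a Sylow $p$-subgroup of $G$ has degree less than $q^{R^2}$ and ramification index less than $q^R$ over $L$.

*Proof.* Parts (a) and (b) follow from $[\psi y]\le q[y]$ and $\deg\psi b\le\deg b+\Delta$.

(c) Take a shortest relation over $\operatorname{Frac}\mathbb T$, with one coefficient equal to $1$. Applying $\psi$ and subtracting shows that all its coefficients are fixed by twisting. They therefore lie in $\mathbb F_q(t)$ [Pa, Lemma 3.3.2]. This proves the first claim. By (a), $S(\Phi)$ is a submodule of a free $\mathbb F_q[t]$-module, so it is free.

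Let $y_1,\dots,y_k$ be a basis of a saturated submodule $S'$, and put $\omega=y_1\wedge\dots\wedge y_k$. The coordinates of $\omega$ generate an ideal $P\mathbb T$, where $P$ is a monic polynomial with roots in the closed unit disc. From $\omega=(\wedge^k\Phi)\omega^{(1)}$ we get $P^{(1)}\mid P$. Hence $P\in\mathbb F_q[t]$.

By saturation, $S'/PS'$ injects into $(\mathbb T/P)^R$. Its image consists of $\psi$-fixed vectors. By the shortest-relation argument, the map
$$(\mathbb T/P)^k=\mathbb K\otimes_{\mathbb F_q}S'/PS'\longrightarrow(\mathbb T/P)^R$$
is also injective. If $P(z)=0$, there is a nontrivial relation $\sum c_iy_i(z)=0$, and $(c_iP/(t-z))_i$ is a nonzero element of the kernel. So $P=1$. As $\mathbb T$ is a principal ideal domain, the $y_i$ extend to a basis.

(d) The $n$-th coefficient $c$ of a solution satisfies a system $c-\Phi(0)c^{(1)}=c'$, where $c'$ depends on the earlier coefficients. Its Jacobian is the identity, so all coefficients are separable algebraic over $L$. By (b), the coefficients of $y$ lie in the complete field generated by those of a truncation. By (c), the extension is finite, and it is clearly Galois.

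Thus $G\subset\mathrm{GL}_w(\mathbb F_q[t])$ with $w\le R$. The kernel of reduction $G\to\mathrm{GL}_w(\mathbb F_q)$ is a $p$-group, so $[L':L]<q^{R^2}$. The ramification index of $L'/L$ divides the order $e_0$ of the cyclic tame inertia quotient. The group $G$ has an element of order $e_0$, and its image in $\mathrm{GL}_w(\mathbb F_q)$ has the same order. Hence $e_0<q^R$. ∎

## 3. The main estimate

Throughout this section, $\Phi\in\mathrm{Mat}_r(O[t])$ has degree at most $D$, where $D\ge1$, and $S=S(\Phi)$. We assume that:

- the group $G$ of Lemma 1(d) is a $p$-group;
- $a\ge1$ is an integer with $[y]\le a$ for all $y\in S$.

Put
$$\Delta=rD,\qquad s=\frac1{2\Delta}.$$
All exterior powers of $\Phi$ have degree at most $\Delta$.

**Theorem 2.** If $S$ has rank $r$, it has a basis whose elements satisfy $[y]_s\le2q\,r^4a$. In general, it has a basis whose elements satisfy $[y]_s\le2^{r^2}\cdot2q^{r+1}r^4fa$.

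Let $\mathcal R$ be the ring of two-sided series $g=\sum_{n\in\mathbb Z}g_nt^n$ over $\mathbb K$ for which
$$\nu(g):=\max([g]_0,[g]_s)<\infty .$$
It is complete for $\nu$, and
$$\nu(gg')\le\nu(g)+\nu(g'),\qquad \nu(g^{(1)})\le q\,\nu(g).$$
Its elements fixed by twisting form the field $\mathbb F_q((1/t))$. By Lemma 1(b), $S\subset\mathcal R^r$.

### 3.1. Rational solutions

The next proof intersects a Frobenius-stable lattice with a module over a two-dimensional local ring. This device comes from the theory of integral models of $\tau$-sheaves; see [Ga].

**Lemma 3.** Let $\Phi'\in\mathrm{Mat}_R(O[t])$ have degree at most $\Delta$. Let $0\ne\omega\in S(\Phi')$ have coefficients in $L$. Then there are $d\in\mathbb Z$ and a row vector $\ell$ over $\mathcal R$ such that
$$\nu(t^{-d}\omega)\le[\omega],\qquad \nu(\ell)\le0,\qquad \ell\cdot t^{-d}\omega=1 .$$

*Proof.* Let $\mathcal A=O[[1/t]]$, and let $\mathcal E$ be the $\pi$-adic completion of $\mathcal A[t]$. Then $\mathcal E$ is a discrete valuation ring with uniformizer $\pi$ and residue field $\mathbb F_{q^f}((1/t))$. Put $b=[\omega]\in\mathbb Z_{\ge0}$ and $\psi(y)=\Phi'y^{(1)}$. Define
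$$\mathfrak M=\mathcal E^R+\mathcal E\omega,\qquad \mathfrak N=\mathfrak M\cap\mathcal A[1/\pi]^R .$$
Directly from the definitions,
$$\mathcal A^R\subseteq\mathfrak N\subseteq\pi^{-b}\mathcal A^R,\qquad \mathfrak N\cap\pi\mathfrak M=\pi\mathfrak N,\qquad \psi\mathfrak M\subseteq\mathfrak M,\qquad \psi\mathfrak N\subseteq t^\Delta\mathfrak N .$$
Also $\omega\notin\pi\mathfrak M$. Otherwise $\omega=\psi^i\omega\in\pi^{q^i}\mathfrak M$ for all $i$, which forces $\omega=0$.

The quotient $\mathfrak N/\pi\mathfrak N$ is a finitely generated $\mathbb F_{q^f}[[1/t]]$-submodule of the $R$-dimensional vector space $\mathfrak M/\pi\mathfrak M$. It spans this space. Indeed, deleting sufficiently high powers of $t$ changes an element of $\mathfrak M$ by an element of $\pi\mathcal E^R$, and leaves an element of some $t^n\mathfrak N$. So $\mathfrak N/\pi\mathfrak N$ is a lattice.

For a suitable $d$, the class of $\omega'=t^{-d}\omega$ is therefore the first vector of a basis of this lattice. Lift the basis to $z=z_1,z_2,\dots,z_R\in\mathfrak N$. By Nakayama's lemma, these vectors generate $\mathfrak N$ and form a basis of $\mathfrak M$. Hence they form an $\mathcal A$-basis of $\mathfrak N$. Let $\ell_0$ be the first coordinate function. Since $\mathcal A^R\subseteq\mathfrak N$, it is given by a row vector over $\mathcal A$.

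We have $\omega'-z\in\pi\mathfrak M$ and $\psi\omega'=\omega'$. So $\psi^iz\to\omega'$, and
$$\psi z-z\in\pi\mathfrak M\cap t^\Delta\mathfrak N=\pi t^\Delta\mathfrak N .$$
Summing the terms $\psi^i(\psi z-z)$ gives
$$\omega'=z+\sum_{i\ge0}\pi^{q^i}t^{(i+1)\Delta}\,n_i,\qquad n_i\in\mathfrak N .$$
Now $\nu(\pi^{q^i}t^{(i+1)\Delta})=(i+1)/2-q^i\le-q^i/2$. Also $\nu\le b$ on $\mathfrak N$ and $\nu\le0$ on $\mathcal A$. Therefore $\nu(\omega')\le b$ and $\nu(\ell_0\omega'-1)\le-1/2$. Take $\ell=(\ell_0\omega')^{-1}\ell_0$. ∎

### 3.2. A reverse Hadamard inequality

Put $c_1=r^3(r+q)a$.

**Proposition 4.** Let $S'\subseteq S$ be a $G$-stable submodule of rank $k$, and let $\omega$ be the exterior product of a basis of $S'$. Then $S'$ has a basis $\tilde y_1,\dots,\tilde y_k$ with
$$\sum_i[\tilde y_i]_s\le[\omega]_s+c_1 .$$
In particular, each $[\tilde y_i]_s\le[\omega]_s+c_1$.

*Proof.* The last sentence follows from the inequality, since $[\tilde y_i]_s\ge[\tilde y_i]\ge0$.

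*Step 1: a bounded triangular basis.* As $G$ is a $p$-group, $S'$ has a basis $y_1,\dots,y_k$ on which $G$ acts by upper unitriangular matrices. Then $\omega_j=y_1\wedge\dots\wedge y_j$ is a nonzero element of $S(\wedge^j\Phi)$. It has coefficients in $L$, and $[\omega_j]\le ra$. Let $d_j$ and $\ell_j$ be given by Lemma 3, and put $d_0=0$, $\ell_0=1$. Set
$$y_j'=t^{d_{j-1}-d_j}y_j,\qquad \omega_j'=y_1'\wedge\dots\wedge y_j'=t^{-d_j}\omega_j,$$
$$u_j=\sum_{i=1}^j(-1)^{j-i}\,\ell_{j-1}\bigl(y_1'\wedge\dots\wedge\widehat{y_i'}\wedge\dots\wedge y_j'\bigr)\,y_i' .$$

The vector $u_j$ is the contraction of $\omega_j'$ with $\ell_{j-1}$. Each of its coordinates is a signed sum of products of a coordinate of $\ell_{j-1}$ and a coordinate of $\omega_j'$. Hence $\nu(u_j)\le ra$.

The coefficient of $y_j'$ in $u_j$ is $1$. Let $Y,Y',U$ be the matrices with columns $y_j,y_j',u_j$. Then $U=Y'C$ with $C$ upper unitriangular over $\mathcal R$. Consequently
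$$\Phi U^{(1)}=UT,\qquad\text{where } T=C^{-1}C^{(1)} .$$
Since $u_1\wedge\dots\wedge u_k=\omega_k'$, Cramer's rule gives
$$T_{ij}=\ell_k\bigl(u_1\wedge\dots\wedge u_{i-1}\wedge\Phi u_j^{(1)}\wedge u_{i+1}\wedge\dots\wedge u_k\bigr).$$
Therefore
$$\nu(T)\le(k-1)ra+qra+Ds\le\beta:=r(r+q)a .$$

*Step 2: solving the triangular system.* For an upper unitriangular matrix $Z$, the equation $Z^{(1)}=ZT$ reads
$$Z_{ij}^{(1)}-Z_{ij}=\sum_{i\le l<j}Z_{il}T_{lj}\qquad(i<j).$$
By (AS) and induction on $j-i$, it has a solution over $\mathcal R$ with $\nu(Z_{ij})\le(j-i)\beta$. The entries of $Z^{-1}=\sum_n(I-Z)^n$ satisfy the same bounds. So $\nu(UZ^{-1})\le r\beta$.

The matrix $CZ^{-1}$ is fixed by twisting. Hence
$$UZ^{-1}=Yg,\qquad g\in\mathrm{GL}_k\bigl(\mathbb F_q((1/t))\bigr),\qquad \det g=t^{-d_k}.$$

*Step 3: returning to $\mathbb F_q[t]$.* By Birkhoff–Grothendieck factorization,
$$g=\gamma\,\mathrm{diag}(t^{-n_1},\dots,t^{-n_k})\,\kappa,\qquad \gamma\in\mathrm{GL}_k(\mathbb F_q[t]),\quad \kappa\in\mathrm{GL}_k(\mathbb F_q[[1/t]]).$$
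Taking determinants gives $\sum n_i=d_k$. The columns $\tilde y_i$ of
$$Y\gamma=UZ^{-1}\kappa^{-1}\mathrm{diag}(t^{n_1},\dots,t^{n_k})$$
form a basis of $S'$, and $[\tilde y_i]_s\le r\beta+n_is$. Thus $\sum_i[\tilde y_i]_s\le c_1+d_ks$. Finally, $t^{d_k}=\ell_k\omega_k$ gives $d_ks\le[\omega_k]_s=[\omega]_s$. ∎

### 3.3. Proof of Theorem 2 in rank $r$

Let $\omega$ be the determinant of a basis of $S$. By Lemma 1(c), $\omega\in\mathbb T^\times$. Since $\omega=\det\Phi\cdot\omega^{(1)}$, the polynomial $\det\Phi$ is also a unit of $\mathbb T$.

Put $P=\det\Phi/\det\Phi(0)$. Then $\omega/(\omega(0)\Omega_P)$ is a unit of $\mathbb T$, is fixed by twisting, and has constant term $1$. So it equals $1$. By (Ω), $[\omega]_s=[\omega]\le ra$. Proposition 4 now gives a basis with
$$[y]_s\le ra+c_1\le2qr^4a.$$ ∎

### 3.4. Proof of Theorem 2 in general

Put $c_2=2^rrfa$. For $1\le k\le r$, let $W_k$ be the $\mathbb F_q[t]$-module of those $\eta\in S(\wedge^k\Phi)$ that have coefficients in $L$ and satisfy $[\eta]\le ra$. Its rank is at most $R=\binom rk\le2^{r-1}$.

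**Lemma 5.** $W_k$ has a maximal independent subset whose elements satisfy $[\eta]_s\le c_2$.

*Proof.* Let $\psi(\eta)=(\wedge^k\Phi)\eta^{(1)}$. By Lemma 1(a) and (b), reduction identifies $W_k$ with the kernel of the $\mathbb F_q[t]$-linear map
$$\psi-1:\ (\pi^{-ra}O/\pi O)^R[t]\longrightarrow(L/\pi O)^R[t].$$
This is a linear system in $n=Rf(ra+1)$ unknowns, with coefficients of degree at most $\Delta$. By (Cr), its kernel has a maximal independent subset of degree at most $n\Delta$.

Lift each element of this subset to a polynomial vector $b$ over $L$ of the same degree. Then $[b]\le ra$ and $[\psi b-b]\le-1$. By Lemma 1(b), the corresponding solution satisfies $[\eta]_s\le ra+n/2\le c_2$. ∎

Let $w=\operatorname{rank}S$. We construct saturated $G$-stable submodules
$$0=S_0\subset S_1\subset\dots\subset S_w=S,\qquad \operatorname{rank}S_k=k .$$
Let $\omega_k$ be the exterior product of a basis of $S_k$, with $\omega_0=1$. It is fixed by $G$, since a $p$-group has no nontrivial character with values in $\mathbb F_q^\times$. Put $J_k=[\omega_k]_s+c_1+c_2$. We will arrange that $J_{k+1}\le2^rJ_k$.

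Suppose $S_k$ has been constructed and $k<w$. By Proposition 4, it has a basis $y_1,\dots,y_k$ with $[y_i]_s\le[\omega_k]_s+c_1$. Take $\eta_1,\dots,\eta_m\in W_{k+1}$ as in Lemma 5. Consider the system
$$\sum_{j=1}^m\alpha_j\,(y_i\wedge\eta_j)=0\qquad(1\le i\le k)\tag{1}$$
in unknowns $\alpha_j\in\mathbb F_q[t]$.

*The system has a nonzero solution.* The $p$-group $G$ fixes a nonzero class $y+S_k$ in $S/S_k$. Then $\omega_k\wedge y$ is a nonzero element of $W_{k+1}$ whose exterior product with each $y_i$ vanishes. A nonzero multiple of it lies in the span of the $\eta_j$.

*The system has a bounded nonzero solution.* The left sides of (1) lie in $S(\wedge^{k+2}\Phi)$. By Lemma 1(a), the system is equivalent to its reduction modulo $\mathfrak m$. Since $[y_i\wedge\eta_j]_s\le J_k$, the reduction of $y_i\wedge\eta_j$ has degree at most $J_k/s$. Expand in an $\mathbb F_q$-basis of $\mathbb K/\mathfrak m$ and apply (Cr). We obtain a nonzero solution with $\deg\alpha_j\le(m-1)J_k/s$. The vector $\eta=\sum\alpha_j\eta_j$ is then nonzero, and
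$$[\eta]_s\le mJ_k\le2^{r-1}J_k .$$

*The vector $\eta$ comes from $S$.* By Lemma 1(c), the $y_i$ are part of a basis of $\mathbb T^r$. So (1) implies $\eta=\omega_k\wedge z$ for some $z\in\mathbb T^r$. Both $\eta$ and $\omega_k$ are solutions, so $\omega_k\wedge(\Phi z^{(1)}-z)=0$. Hence $\Phi z^{(1)}-z=\sum g_iy_i$ with $g_i\in\mathbb T$.

By (AS), choose $\gamma_i\in\mathbb T$ with $\gamma_i^{(1)}-\gamma_i=g_i$, and replace $z$ by $z-\sum\gamma_iy_i$. Now $z\in S$, and still $\eta=\omega_k\wedge z$.

For $\sigma\in G$ we have $\omega_k\wedge(\sigma z-z)=0$. By Lemma 1(c) and saturation, $\sigma z-z\in S_k$. So the saturation $S_{k+1}$ of $S_k+\mathbb F_q[t]z$ is $G$-stable. The vector $\eta$ is a nonzero $\mathbb F_q[t]$-multiple of $\omega_{k+1}$, so $[\omega_{k+1}]_s\le[\eta]_s$. This gives
$$J_{k+1}\le2^{r-1}J_k+c_1+c_2\le2^rJ_k .$$

Finally, Proposition 4 gives a basis of $S=S_w$ with
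$$[y]_s\le J_w\le2^{r^2}(c_1+c_2)\le2^{r^2}\cdot2q^{r+1}r^4fa.$$ ∎

## 4. Proofs of Theorems A and B

Let $H=\{x\in\mathbb T^r:x^{(1)}=\Theta x\}$. We use the following known result ([M2, §3], going back to [An]). The map $\lambda\mapsto x_\lambda$ is an $\mathbb F_q[t]$-isomorphism $\Lambda\to H$. Each $x_\lambda$ extends meromorphically to $\mathbb K$, and
$$\lambda=-\operatorname{Res}_{t=\theta}Qx_\lambda .$$

Put $\vartheta(z)=\Theta^{-1}z^{(1)}$. By the definition of $\mu$,
$$[\vartheta z]+\mu\le q\,([z]+\mu).\tag{2}$$
Let $H_n$ be the $\mathbb F_q$-space of those $x=\sum x_it^i\in H$ with $[x_i]<-\mu$ for all $i\ge n$. These spaces increase with $n$, and their union is $H$. By (2), $H_0=0$.

**Proposition 6.** The module $H$ has a basis in $H_{N_1}$. If $H$ has rank $r$, then it has a basis in $H_{N_0}$, and every basis of $H$ is a basis of $\mathbb T^r$.

*Proof.* Put
$$P=\frac{\det\Theta}{\det\Theta(0)},\qquad \Phi=\pi^{(q-1)\mu}P\,\Theta^{-1}.$$
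Then $\Phi\in\mathrm{Mat}_r(O[t])$ has degree at most $D=r\delta$. Choose $c\in\mathbb K$ with $c^{q-1}=\pi^{-(q-1)\mu}$, so that $[c]=\mu$. We have
$$\Phi\,(c\,\Omega_Px)^{(1)}=c\,\Omega_P\,\vartheta x .$$
Hence $x\mapsto y=c\,\Omega_Px$ is an isomorphism $H\to S(\Phi)$. The last assertion of the proposition now follows from Lemma 1(c).

For $x\in H$, the equation $x^{(1)}=\Theta x$ gives $[x]\le[\Theta]/(q-1)$. So $[y]\le h/(q-1)\le h+1$.

Take $L'$ as in Lemma 1(d), with ramification index $e'$ and residue degree $f'$ over $L$. Then $e'<q^r$ and $e'f'<q^{r^2}$. Apply Theorem 2 over $L'$, with valuation $e'v$, residue degree $ff'$, $a=e'(h+1)$ and $s=1/(2r^2\delta)$. Write $[\cdot]'_s$ for the corresponding norms.

We obtain a basis with $[y]_s'<sN$, where $N=N_0$ in rank $r$ and $N=N_1$ in general. By (Ω), $[cx]_s'=[y]_s'$. So for $i\ge N$ we have $[cx_i]_0'<s(N-i)\le0$, which says that $[x_i]<-\mu$. ∎

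**Lemma 7.** Truncation modulo $t^n$ maps $H_n$ onto $\{b_{\xi,n}:\xi\text{ is $n$-small}\}$. If $\xi$ is $n$-small, then $\vartheta^kb_{\xi,n}$ converges to an element $x_\lambda\in H_n$ with truncation $b_{\xi,n}$, and $\xi=\exp_E(\partial^{-n}\lambda)$.

*Proof.* The truncation of $x_\lambda$ is $b=b_{\xi,n}$, where $\xi=\exp_E(\partial^{-n}\lambda)$. Suppose $x_\lambda\in H_n$. Then $z=x_\lambda-b$ has $[z]<-\mu$. By (2), the same bound holds for $\vartheta b-b=z-\vartheta z$. So $\xi$ is $n$-small.

Conversely, let $\xi$ be $n$-small and put $b=b_{\xi,n}$. Evaluating $\tau\mathbf m=\Theta\mathbf m$ at the points $E_t^i\xi$ gives $b^{(1)}\equiv\Theta b\pmod{t^n}$. So $t^n$ divides $\vartheta b-b$. By (2), the series
$$b+\sum_{k\ge0}\vartheta^k(\vartheta b-b)$$
converges to an element $x_\lambda\in H_n$ with truncation $b$. Any point $\xi\in E[t^n]$ is the coefficient of $t^{n-1}$ in $Qb_{\xi,n}$, so it is determined by $b_{\xi,n}$. Hence $\xi=\exp_E(\partial^{-n}\lambda)$. ∎

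**Proof of Theorem A.** The map $x_\lambda\mapsto\exp_E(\partial^{-1}\lambda)$ embeds $H/tH$ in the $r$-dimensional space $E[t]$. By Lemma 7, $V_n$ is the image of $H_n$. So the $V_n$ are increasing subspaces, and their union has dimension $\operatorname{rank}\Lambda$. Both assertions follow from Proposition 6 and Anderson's criterion. ∎

**Proof of Theorem B(1).** We have $\Pi_k=\vartheta^kB$. By Lemma 7, its $j$-th column converges to some $x_{\lambda_j}\in H_{n_j}$ whose image in $E[t]$ is $e_j$.

For every $n$, the $e_j$ with $n_j\le n$ span $V_n$. So each $x\in H_n$ equals $tx'$ plus an $\mathbb F_q$-combination of those $x_{\lambda_j}$ with $n_j\le n$, for some $x'\in H$. Then $tx'\in H_n$, so $x'\in H_{n-1}$. By induction from $H_0=0$, the $x_{\lambda_j}$ generate $H$. There are $w=\operatorname{rank}H$ of them, so they form a basis.

For the residue formula, let $b$ be a column of $B$ and $x$ the corresponding column of $\Pi$. Both $x$ and $\Theta^{-1}$ converge beyond the unit disc. By continuity there is $\rho>0$ with
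$$[x-b]_\rho+\frac{[\Theta^{-1}]_\rho}{q-1}<0 .$$
For power series we have $[z^{(1)}]_\rho\le q[z]_\rho$. The analogue of (2) for $[\cdot]_\rho$ then gives $[\vartheta^kb-x]_\rho\to-\infty$. Choose $l$ with $q^l\rho>-v(\theta)$. In the identity
$$\vartheta^{k+l}b-x=\Theta^{-1}\cdots(\Theta^{-1})^{(l-1)}\,(\vartheta^kb-x)^{(l)},$$
the last factor tends to $0$ uniformly on a disc containing $\theta$. The other factors do not depend on $k$. So the residues converge as claimed.

The residue formula shows that $\lambda_j$ has coordinates in the complete field $L(\xi_j)$. Conversely, $\xi_j=\exp_E(\partial^{-n_j}\lambda_j)$ has coordinates in $L(\lambda_j)$, which is finite over $L$ and hence complete. ∎

**Proof of Theorem B(2).** Theorem A gives $n_j\le N_0$, and Proposition 6 gives $\Pi\in\mathrm{GL}_r(\mathbb T)$. From $(\Pi^{-1})^{(1)}=\Pi^{-1}\Theta^{-1}$ we get $[\Pi^{-1}]\le\mu$. Since $[B-\Pi]<-\mu$, we can write $B=\Pi(I+Z)$ with $[Z]<0$. Hence $B\in\mathrm{GL}_r(\mathbb T)$, and
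$$F=(I+Z)^{-1}(I+Z^{(1)}),\qquad [F-I]=[Z],$$
$$BFF^{(1)}\cdots F^{(k-1)}=\Pi(I+Z^{(k)})=\Pi_k .$$
This proves the product formula and the error formula.

Since $\exp_E$ is surjective, every point of $E[t^{N_0}]$ has the form $\exp_E(\partial^{-N_0}\lambda)$ with $\lambda\in\Lambda$. Together with part (1), this gives $L(\Lambda)=L(E[t^{N_0}])$. This extension of $L$ is Galois, and its group embeds in $\mathrm{GL}_r(\mathbb F_q[t]/t^{N_0})$. ∎

## 5. Proof of Theorem C

**The module.** Put $u=\pi t^j$ and $\eta=-\pi^{(q-1)n}$, and let
$$\Phi_0=\begin{pmatrix}1-u&\eta\\1&0\end{pmatrix}\oplus I_{r-2}\in\mathrm{GL}_r(L[t]),\qquad \Theta=(t-\theta)^{j+1}\Phi_0^{-1}.$$
Then $\delta=2j+1$ and $h=(q-1)n$.

Write $\Phi_0=\sum_{i\le j}A_it^i$ and $(t-\theta)^{j+1}=t^{j+1}-\sum_{i\le j}a_it^i$. On $E=(\mathbb G_a^r)^{j+1}$ define
$$E_t(z_0,\dots,z_j)=\Bigl(z_1,\dots,z_j,\ \sum_{i\le j}\bigl(a_iz_i+A_iz_i^{(1)}\bigr)\Bigr).$$
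Then $(\partial-\theta)^{j+1}=0$, so $E$ is a $t$-module. Its motive is generated over $\mathbb K[t,\tau]$ by $\mathbf m=z_0$, subject only to the relation $(t-\theta)^{j+1}\mathbf m=\Phi_0\tau\mathbf m$. This relation is equivalent to $\tau\mathbf m=\Theta\mathbf m$. So the motive is free over $\mathbb K[t]$ with basis $\mathbf m$, and $E$ is abelian of rank $r$.

**A trivialization.** We have $u^{(1)}=\pi^{q-1}u$. So the map
$$x\mapsto(1-u)x^{(1)}+\eta x^{(2)}$$
is a $\pi$-adic contraction of the set $1-u+\pi O[[u]]\subset\mathbb T$. Let $x$ be its fixed point, and put
$$g=\frac{\pi^{-n}}{x\,x^{(1)}}=\sum_{i\ge0}g_it^{ji}.$$
Since $xx^{(1)}\equiv1-u$ modulo $\pi O[[u]]$, we have $v(g_i)=i-n$.

By (AS), choose $\alpha=\sum\alpha_it^{ji}\in\mathbb T$ with $\alpha^{(1)}-\alpha=g$. Then $\alpha x$ satisfies the same equation as $x$, because
$$\alpha x-(1-u)(\alpha x)^{(1)}-\eta(\alpha x)^{(2)}=-gx-\eta g^{(1)}x^{(2)}=0 .$$
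Let $\omega_C=(-\theta)^{1/(q-1)}\prod_{i\ge0}(1-t/\theta^{q^i})^{-1}$ be the Anderson–Thakur function, so that $\omega_C^{(1)}=(t-\theta)\omega_C$. Put
$$\Upsilon=\omega_C^{\,j+1}\left(\begin{pmatrix}x&\alpha x\\x^{(1)}&(\alpha x)^{(1)}\end{pmatrix}\oplus I_{r-2}\right).$$
Then $\Upsilon^{(1)}=\Theta\Upsilon$, and the $2\times2$ block has determinant $\pi^{-n}$. So $E$ is uniformizable.

**Part (1).** The field $L_1=L((-\theta)^{1/(q-1)})$ is tamely ramified over $L$, while $v(\alpha_{n-1})=-1/q$. So the separable element $\alpha_{n-1}$ is moved by some isometric automorphism $\sigma$ of $\mathbb K$ over $L_1$. Then $c=\sigma\alpha-\alpha$ lies in $\mathbb F_q[t]$ and has degree at least $j(n-1)$. Also $\sigma\Upsilon=\Upsilon(I+c\,e_{12})$, where $e_{12}$ is the matrix unit.

Let $B$ be as in the statement, and put $F=B^{-1}\Theta^{-1}B^{(1)}$. The product $BFF^{(1)}\cdots$ is a trivialization, so it equals $\Upsilon\gamma$ with $\gamma\in\mathrm{GL}_r(\mathbb F_q[t])$. Hence $B=\Upsilon\gamma(I+Z)$ with $[Z]<0$, and
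$$B^{-1}\sigma B\equiv I+c\,\gamma^{-1}e_{12}\gamma\pmod{\mathfrak m}.$$
The right side has degree at least $\deg c$.

The left side equals $\operatorname{adj}(B)\,\sigma B/\det B$. The unit $\det B$ is a constant times a series congruent to $1$ modulo $\mathfrak m$. So the reduction of the left side has degree at most $r\deg B$. Therefore
$$\deg B\ge\frac{j(n-1)}r\ge\frac{\delta h}{6r(q-1)} .$$

**Part (2).** The columns of $\Upsilon$ have the form $x_\lambda$, so $L_1(\Lambda)$ contains every $\alpha_i$. Let $\mathcal I=\{i:0\le i<n,\ p\nmid n-i\}$, so that $|\mathcal I|\ge n/2$. Consider the homomorphism
$$\mathrm{Gal}(L_1(\Lambda)/L_1)\to\mathbb F_q^{\mathcal I},\qquad \sigma\mapsto(\sigma\alpha_i-\alpha_i)_{i\in\mathcal I}.$$

For a nonzero $(\beta_i)\in\mathbb F_q^{\mathcal I}$, the element $\sum\beta_ig_i\in L_1$ has a pole of order prime to $p$. So $X^p-X=\sum\beta_ig_i$ has no root in $L_1$. Its Artin–Schreier character
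$$\sigma\mapsto\mathrm{Tr}_{\mathbb F_q/\mathbb F_p}\Bigl(\sum\beta_i(\sigma\alpha_i-\alpha_i)\Bigr)$$
is therefore nontrivial. Thus no nontrivial character of $\mathbb F_q^{\mathcal I}$ vanishes on the image, and the homomorphism is surjective. Hence $[L(\Lambda):L]\ge q^{n/2}$. ∎

**Remark.** Take $j=1$ and $L=\mathbb F_q((\theta^{-1/n}))$. Then $\delta=3$, $\|\Theta\|=|\theta|^{q+1}$ and $\|\Theta^{-1}\|=|\theta|^{-2}$ for every $n$, while $\deg B\ge(n-1)/r$. So no bound can depend only on $q$, $r$, $\delta$ and these two Gauss norms. The ramification of $L$, which enters $N_0$ through the normalization of $h$, cannot be omitted.
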